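\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title{A Hamiltonian approach to the asymptotic problem\\ for higher-order Painlev\'e III equations}
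\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Wang and Xu that almost all solutions of the isomonodromy equations with two second order poles are parameterized by their boundary values at an iterated limit point. One explicit canonical transformation makes the coefficients of the equations integrable at that point, so that all the limits can be taken simultaneously. We then compute the monodromy data for unitary boundary values, continue the result analytically, and deduce genericity by linear algebra. The corresponding theorem for one second order pole is not used.
\end{abstract}

\section{Introduction}

In this paper, we consider the $n\times n$ linear system, $n\ge2$,
\begin{equation}\label{lin}
\frac{dF}{d\xi}=\Big(U+\frac{A}{\xi}+\frac{GVG^{-1}}{\xi^2}\Big)F .
\end{equation}
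Here $(G,A)\in\GL_n\times\gl_n\cong T^*\GL_n$, and each of $U=\diag(u_1,\ldots,u_n)$ and $V=\diag(v_1,\ldots,v_n)$ has distinct entries. Put $\tA=-G^{-1}AG$, and let $\Omega_U(A)$ be the off-diagonal matrix with entries $A_{ij}\,d\log(u_i-u_j)$. The isomonodromy equations of \eqref{lin} are
\begin{equation}\label{iso}
\begin{aligned}
dA&=[\Omega_U(A),A]+[dU,GVG^{-1}]+[U,G\,dV\,G^{-1}],\\
dG&=\Omega_U(A)\,G-G\,\Omega_V(\tA).
\end{aligned}
\end{equation}
They are completely integrable \cite{JMU}, and every local solution extends meromorphically to the universal cover $\mathcal T$ of the space of pairs $(U,V)$ \cite{Miwa}. For $n=2$ they reduce to Painlev\'e III, whose behaviour at the origin was described by Jimbo \cite{Jimbo}. Wang and Xu \cite{WX} extended this description to all $n$. Our purpose is to give a simpler proof of their main theorem.

\subsection{Asymptotics of the solutions at the iterated limit point}

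For a matrix $M$, let $M^{[k]}$ be its upper left $k\times k$ block. Let $\delta_kM$ be obtained from $M$ by keeping this block and the diagonal, and replacing the other entries by zero. We write $\delta=\delta_1$ and $s^{\ad M}X=s^MXs^{-M}$, and denote the diagonal matrix units by $E_k$. We call a matrix \emph{narrow} if any two of its eigenvalues satisfy $|\mathrm{Re}(\lambda-\lambda')|<1$.

\medskip
\noindent{\bf Boundary Condition.} Let $\cD\subset T^*\GL_n$ be the open set of pairs $(G_0,\hA_0)$ such that $\hA_0^{[k]}$ and $\tA_0^{[k]}$ are narrow for all $1\le k\le n$, where $\tA_0=-G_0^{-1}\hA_0G_0$.
\medskip

A solution of \eqref{iso} does not change when a scalar is added to $U$ or to $V$, so we take $u_1=v_1=0$. The coordinates $(\mathbf z,t,\mathbf w)=(z_1,\ldots,z_{n-1},t,w_{n-1},\ldots,w_2)$ of \cite{WX}, and the dependent quantity $w_1$, are then defined by
\begin{equation}\label{coor}
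u_j=z_1\cdots z_{j-1},\qquad v_j=w_1\cdots w_{j-1}\quad(2\le j\le n),\qquad t=u_nv_n .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{WX}}]\label{main}
$(1)$ For every $(G_0,\hA_0)\in\cD$, the system \eqref{iso} has exactly one multi-valued meromorphic solution $(G,A)$ for which there are matrix functions $\hA_k(z_1,\ldots,z_k)$, $\tA_k(w_2,\ldots,w_k)$, $1\le k\le n-1$, and $\hG(\mathbf z,\mathbf w)$ with the following properties. First, $\hA_1=z_1^{-\ad\delta\hA_0}\hA_0$, $\tA_1=\tA_0$, and
\begin{equation}\label{limt}
\lim_{t\to0}A=\hA_{n-1},\qquad \lim_{t\to0}t^{-\hA_{n-1}}Gw_1^{\delta(G^{-1}AG)}=\hG,\qquad \tA_{n-1}=-\hG^{-1}\hA_{n-1}\hG .
\end{equation}
Second, for $2\le k\le n-1$,
\begin{align}
\lim_{z_k\to\infty}\delta_k\hA_k&=\delta_k\hA_{k-1},&\lim_{z_k\to\infty}z_k^{\ad\delta_k\hA_{k-1}}\hA_k&=\hA_{k-1},\label{limz}\\
\lim_{w_k\to\infty}\delta_k\tA_k&=\delta_k\tA_{k-1},&\lim_{w_k\to\infty}w_k^{\ad\delta_k\tA_{k-1}}\tA_k&=\tA_{k-1}.\label{limw}
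\end{align}
Third, as $z_{n-1},\ldots,z_2,w_{n-1},\ldots,w_2$ tend to infinity one after another,
\begin{equation}\label{limG}
\overrightarrow{\prod_{k=1}^{n-1}}\Big(z_k^{\delta_k\hA_{k-1}}z_k^{-\hA_k}\Big)\,(z_1\cdots z_{n-1}w_{n-1}\cdots w_2)^{\hA_{n-1}}\,\hG\;\overleftarrow{\prod_{k=2}^{n-1}}\Big(w_k^{\tA_k}w_k^{-\delta_k\tA_{k-1}}\Big)\longrightarrow G_0 .
\end{equation}

$(2)$ These solutions are almost all the solutions. More precisely, their monodromy data contain an open dense subset of full measure in the space of monodromy data. Their values at any given point of $\mathcal T$ contain an open dense subset of full measure in $T^*\GL_n$.
\end{theorem}

The index in each product increases in the direction of the arrow. As in \cite{WX}, we call $(G,A)$ the \emph{shrinking solution} with \emph{boundary value} $(G_0,\hA_0)$. Branches are fixed by continuation from the region $z_1,t>0$, $z_k,w_k>1$ $(k\ge2)$, on which the logarithms are real.

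We prove each limit for bounded argument of its variable, and at all values of the other variables to which the limit functions continue analytically. For uniqueness we assume only that the limits hold pointwise, on positive real values, and \emph{eventually}. The last word means: for $w_2$ large, then for $w_3$ large depending on $w_2$, and so on, in the order opposite to that of the limits.

The proof has three steps.
\begin{enumerate}
\item In Sections \ref{sec:flow} and \ref{sec:corner}, we remove the logarithmic part of the Hamiltonian by its exact flow $\phi$. What remains is integrable at the limit point. Hence there is a unique solution with $\phi^{-1}(G,A)\to(G_0,\hA_0)$ as all the variables approach their limits simultaneously.
\item In Section \ref{sec:iter}, we show that this single condition is equivalent to \eqref{limt}--\eqref{limG}.
\item In Section \ref{sec:RH}, we compute the monodromy data of these solutions and show that all generic data occur.
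\end{enumerate}

\subsection{The monodromy problem}

The third step rests on the following formula, which in a different normalization is also proved in \cite[Section 5.2]{WX}. The monodromy matrix $\nu$, the connection matrix $C$, and the product $\fC$ of elementary connection matrices are defined in Section \ref{sec:pre}.

\begin{theorem}\label{mono}
The shrinking solution with boundary value $(G_0,\hA_0)$ has $\delta A=\delta\hA_0$, $\delta\tA=\delta\tA_0$, and
\[
\nu=\fC(\hA_0)\,e^{2\pi\I\hA_0}\,\fC(\hA_0)^{-1},\qquad C=\fC(\hA_0)\,G_0\,\fC(\tA_0)^{-1}.
\]
\end{theorem}

The evaluation of $\fC$ in Gamma functions and the finer shrinking criterion of \cite[Section 5.3]{WX} are not needed for Theorem \ref{main}, and we do not treat them.

\subsection{Relation to earlier work}

The proof in \cite{WX} constructs the solution near $t=0$ by Picard iteration, verifies the equations in the other variables separately, and factorizes the fundamental solutions of \eqref{lin}. The limits in $z_k$ and $w_k$, the resulting formula for the Stokes matrices, and its inversion are taken from the work of Tang and Xu \cite{TX} on one second order pole. We use none of these results. Our inputs are the theorems of \cite{JMU,Miwa} quoted above and the classical facts in Section \ref{sec:pre}.

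Several of the ideas are borrowed. Proving genericity through the monodromy data, and the choice of logarithms in Lemma \ref{onto}, come from \cite{TX,WX}. For one second order pole and skew-Hermitian $A$, the simultaneous limit and the product formula are due to Xu \cite{Xu}; see \cite{Liu,Xu3} for related degenerations. The flow $\phi$ consists of Gelfand--Tsetlin flows \cite{GS,KW}, and the bordered matrix identity \eqref{border} is standard in that theory. The first step is the construction of a wave operator in classical scattering theory \cite{RS}. Canonical reductions of the Painlev\'e equations at a fixed singularity appear in \cite{Takano}. The rescaling in Lemma \ref{freeze} goes back to \cite{SMJ} and is also used in \cite{WX}.

The simplification comes from three observations. After the canonical transformation, only scalar Hamiltonians have to be estimated. The monodromy has to be computed only for unitary boundary values, where all the matrix powers are bounded. Finally, an equivariance property replaces the explicit inversion of the monodromy formula.

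\section{Preliminaries on the linear systems and their monodromy data}\label{sec:pre}

\subsection{Canonical solutions and elementary connection matrices}

We use the classical existence theorem at a second order pole in the following form. See \cite{Balser}, and also \cite[Section 4]{Guz} for repeated eigenvalues.

\begin{prop}\label{can}
Let $U$ be diagonal, with $\mathrm{Re}\,u_j<\mathrm{Re}\,u_{j+1}$ or $u_j=u_{j+1}$ for each $j$. Let $\Lambda$ be the block diagonal part of $A$ with respect to the eigenspaces of $U$, and assume that each of its blocks is narrow. For every $l\in\mathbb Z$, the system $F'=(-\I U+A/\xi+B/\xi^2)F$ has a unique solution
\[
F_l=\big(\Id+O(\xi^{-1})\big)\,\xi^{\Lambda}e^{-\I U\xi},\qquad \xi\to\infty,\quad|\arg\xi-l\pi|\le\pi/2 .
\]
It depends holomorphically on $(A,B)$, with a locally uniform error term. The Stokes matrices $S_\pm=F_{\pm1}^{-1}F_0$ are block upper and block lower triangular respectively, with identity diagonal blocks, and
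\begin{equation}\label{LU}
F_0(\xi)^{-1}F_0(\xi e^{2\pi\I})=S_-^{-1}e^{2\pi\I\Lambda}S_+ .
\end{equation}
\end{prop}

Let $X\in\gl_{k+1}$, with $X$ and $X^{[k]}$ narrow. The system
\begin{equation}\label{model}
F'=(-\I E_{k+1}+X/\xi)F
\end{equation}
has a unique Frobenius solution $(\Id+O(\xi))\xi^X$ at $\xi=0$. Write it as $F_0\,C_k(X)$. The matrix $C_k(X)$ is holomorphic in $X$. The uniqueness of the two solutions and \eqref{LU} give, respectively,
\begin{gather}
C_k(hXh^{-1})=hC_k(X)h^{-1}\qquad\text{for }h\in\GL_k\times\GL_1,\label{equi}\\
\big(C_k(X)e^{2\pi\I X}C_k(X)^{-1}\big)^{[k]}=e^{2\pi\I X^{[k]}}.\label{block}
\end{gather}
For $a\in\gl_n$ with all $a^{[k]}$ narrow, we put $C_k(a)=C_k(a^{[k+1]})\oplus\Id_{n-k-1}$ and
\[
\fC(a)=C_1(a)C_2(a)\cdots C_{n-1}(a).
\]

\subsection{Monodromy data and the isomonodromy property}

Replacing $\xi$ by $-\I\xi$ turns \eqref{lin} into
\begin{equation}\label{lin2}
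F'=\big(-\I U+A/\xi+\I\,GVG^{-1}/\xi^2\big)F .
\end{equation}
The substitution $F(\xi)=G\widetilde F(1/\xi)$ acts on its coefficients by the involution
\begin{equation}\label{inv}
(U,V,G,A)\longmapsto(V,U,G^{-1},\tA).
\end{equation}
Let $\mathcal R$ be the convex region $\mathrm{Re}\,u_1<\cdots<\mathrm{Re}\,u_n$, $\mathrm{Re}\,v_1<\cdots<\mathrm{Re}\,v_n$, lifted to $\mathcal T$ according to our choice of branches. For $(U,V)\in\mathcal R$, let $F_0$ and $\widetilde F_0$ be the canonical solutions of \eqref{lin2} and of its image under \eqref{inv}. Denote their monodromy matrices \eqref{LU} by $\nu$ and $\widetilde\nu$, and set
\[
C=F_0(\xi)^{-1}G\widetilde F_0(1/\xi),\qquad\text{so that}\qquad\widetilde\nu=C^{-1}\nu^{-1}C .
\]
The \emph{monodromy data} are $(\Lambda,\widetilde\Lambda,\nu,C)$, where $\Lambda=\delta A$ and $\widetilde\Lambda=\delta\tA$. By \eqref{LU} and the definition of $\tA$,
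\begin{equation}\label{rel}
\det\nu^{[k]}=e^{2\pi\I\tr\Lambda^{[k]}},\quad\det\widetilde\nu^{[k]}=e^{2\pi\I\tr\widetilde\Lambda^{[k]}}\quad(1\le k\le n),\qquad\tr\Lambda+\tr\widetilde\Lambda=0 .
\end{equation}
The \emph{space of monodromy data} $\mathcal M$ consists of all tuples satisfying \eqref{rel}, with $\Lambda,\widetilde\Lambda$ diagonal and $\widetilde\nu=C^{-1}\nu^{-1}C$. The projection to $(\nu,C)$ makes $\mathcal M$ a covering of an open subset of $\GL_n\times\GL_n$. It is therefore a complex manifold of dimension $2n^2$.

\begin{prop}[\cite{JMU}]\label{RH}
The monodromy data of a solution of \eqref{iso} are constant on $\mathcal R$, away from its poles. For fixed $(U,V)\in\mathcal R$, the monodromy data determine $(G,A)$.
\end{prop}

The second assertion follows from Liouville's theorem. Indeed, the data determine all Stokes matrices by \eqref{LU}. For two systems with the same data, the ratio of the canonical solutions is thus single-valued, bounded at $0$, and equal to $\Id$ at $\infty$. It is therefore constant, and its value at $0$ is the ratio of the two matrices $G$.

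\section{Construction of the solutions with a prescribed boundary value}

In this section, we prove Theorem \ref{main}(1). We list the small variables in the order in which they tend to zero:
\[
x=(x_1,\ldots,x_N)=(t,\ z_{n-1}^{-1},\ldots,z_2^{-1},\ w_{n-1}^{-1},\ldots,w_2^{-1}),\qquad N=2n-3 .
\]
For $y=(g,a)\in T^*\GL_n$, put $\ta=-g^{-1}ag$. Let $D_\alpha(y)$ be $a$, $a^{[k]}$ or $\ta^{[k]}$ according as $x_\alpha$ is $t$, $z_k^{-1}$ or $w_k^{-1}$.

The boundary condition enters through the following estimate. If $M$ ranges over a compact set of narrow matrices, then for some $0<\sigma<1$,
\begin{equation}\label{narrow}
\|s^{\pm\ad M}\|=O(|s|^{-\sigma})\qquad\text{for }0<|s|\le1\text{ and bounded }\arg s .
\end{equation}
This follows from Cauchy's formula for $s^{\pm\ad M}$, with a contour in the strip $|\mathrm{Re}\,\lambda|\le\sigma$.

\subsection{The Hamiltonian and its leading flow}\label{sec:flow}

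Give $T^*\GL_n$ the symplectic form $d\tr(A\,dG\,G^{-1})$, which is invariant under \eqref{inv}. A function $h$ with $dh=\tr(h_A\,dA+h_G\,dG\,G^{-1})$ generates the vector field
\[
\dot G=h_AG,\qquad\dot A=[h_A,A]-h_G .
\]
In particular, a function of $A$ alone moves $A$ by conjugation and fixes $\tA$. By \eqref{inv}, a function of $\tA$ alone fixes $A$ and gives $\dot G=-Gh_{\tA}$. The function $\tr(E_iGE_jG^{-1})$ gives $\dot G=0$ and $\dot A=[E_i,GE_jG^{-1}]$. Hence \eqref{iso} is the Hamiltonian system of the one-form
\[
\cH=\sum_{i<j}A_{ij}A_{ji}\,d\log(u_j-u_i)+\sum_{i<j}\tA_{ij}\tA_{ji}\,d\log(v_j-v_i)+\sum_{i,j}\tr(E_iGE_jG^{-1})\,d(u_iv_j).
\]
Write $u_j-u_i=u_j(1-u_i/u_j)$, and similarly for $v$. Using \eqref{coor} and $\tr A^2=\tr\tA^2$, we get $\cH=\cH^0+\cH^1$, where
\begin{align*}
\cH^0&=\frac12\tr A^2\,d\log t-\frac12\sum_{k=1}^{n-1}\tr(\delta_kA)^2\,d\log z_k-\frac12\sum_{k=1}^{n-1}\tr(\delta_k\tA)^2\,d\log w_k,\\
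\cH^1&=\sum_{2\le i<j}\Big(A_{ij}A_{ji}\,d\log\Big(1-\frac{u_i}{u_j}\Big)+\tA_{ij}\tA_{ji}\,d\log\Big(1-\frac{v_i}{v_j}\Big)\Big)+\sum_{i,j\ge2}\tr(E_iGE_jG^{-1})\,d(u_iv_j).
\end{align*}

For $y=(g,a)$, set
\[
P_k=z_1^{-\delta_1a}\cdots z_k^{-\delta_ka},\qquad P=P_{n-1},\qquad Q=w_1^{-\delta_1\ta}\cdots w_{n-1}^{-\delta_{n-1}\ta},
\]
with $P_0=\Id$, and define $(G,A)=\phi(y)$ by
\begin{equation}\label{phi}
G=P\,t^ag\,Q^{-1},\qquad A=PaP^{-1},\qquad\text{so that}\qquad\tA=Q\ta Q^{-1}.
\end{equation}

\begin{lemma}\label{flow}
Regard $t$ and all $z_k,w_k$, $1\le k\le n-1$, as independent. Then $\phi$ is the flow of $\cH^0$. In the logarithms of these variables it is an action of $\mathbb C^{2n-1}$ by symplectic automorphisms. It preserves the spectra of all $A^{[k]}$ and $\tA^{[k]}$, and
\begin{equation}\label{dk}
\delta_kA=P_{k-1}(\delta_ka)P_{k-1}^{-1}\qquad(1\le k\le n).
\end{equation}
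\end{lemma}

\begin{proof}
For $k=n$, \eqref{dk} is the definition of $A$. The operator $\delta_k$ commutes with conjugation by $P_k$, and $\delta_k\delta_{k+1}=\delta_k$. Applying $\delta_k$ to the identity for $k+1$ therefore gives $\delta_kA=P_k(\delta_ka)P_k^{-1}$, which is the identity for $k$. The same argument applies to $\tA$, and the claim on spectra follows.

By \eqref{dk}, $z_k\partial_{z_k}P=-(\delta_kA)P$, and likewise $w_k\partial_{w_k}Q=-(\delta_k\tA)Q$. Hence
\[
t\partial_tG=AG,\qquad z_k\partial_{z_k}G=-(\delta_kA)G,\qquad z_k\partial_{z_k}A=-[\delta_kA,A],\qquad w_k\partial_{w_k}G=G\,\delta_k\tA,
\]
while $A$ is independent of $t$ and $w_k$. These are the Hamiltonian equations of $\cH^0$. They are autonomous in the logarithms, and $\phi$ is the identity when all the logarithms vanish.
\end{proof}

We now take $y=\phi^{-1}(G,A)$ as the unknown. By Lemma \ref{flow}, \eqref{iso} becomes the Hamiltonian system of
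\[
\cK=\cH^1\circ\phi .
\]

\begin{lemma}\label{key}
Each term of $\cK$ has the form $c\,dm$ or $c\,d\log(1-m)$, where $m$ is a product of distinct variables $x_\alpha$. The coefficient $c$ is a holomorphic function of $y$ and of the logarithms of these variables only. Locally uniformly in $y\in T^*\GL_n$,
\[
c=O\Big(\prod_{x_\alpha\mid m}\big\|x_\alpha^{-\ad D_\alpha(y)}\big\|\Big).
\]
\end{lemma}

\begin{proof}
The monomials are
\[
\frac{u_i}{u_j}=\frac1{z_i\cdots z_{j-1}},\qquad\frac{v_i}{v_j}=\frac1{w_i\cdots w_{j-1}},\qquad u_iv_j=\frac{t}{z_i\cdots z_{n-1}\,w_j\cdots w_{n-1}} .
\]
Embed $\gl_k$ in $\gl_n$ as the upper left block. The matrix $E_i$ lies in $\gl_i$ and commutes with $P_{i-1}$. Thus, for $2\le i\le j\le n$,
\[
e_{ij}:=P_{j-1}^{-1}E_iP_{j-1}=z_{j-1}^{\ad a^{[j-1]}}\cdots z_i^{\ad a^{[i]}}E_i .
\]
Define $\widetilde e_{ij}$ in the same way from $\ta$ and $\mathbf w$. By \eqref{dk} and \eqref{phi},
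\begin{align*}
A_{ij}A_{ji}&=\tr\big(E_i\,\delta_jA\,E_j\,\delta_jA\big)=\tr\big(e_{ij}\,a^{[j]}E_j\,a^{[j]}\big)\qquad(i<j),\\
\tr(E_iGE_jG^{-1})&=\tr\big((t^{-\ad a}e_{in})\,g\,\widetilde e_{jn}\,g^{-1}\big),
\end{align*}
and similarly for $\tA_{ij}\tA_{ji}$. In each expression, every variable $x_\alpha$ of the corresponding monomial occurs exactly once, through the operator $x_\alpha^{-\ad D_\alpha(y)}$. No other variable occurs.
\end{proof}

In particular, $\cK$ contains neither $z_1$ nor $dz_1$, so $y$ is a function of $x$ alone.

\subsection{The simultaneous limit}\label{sec:corner}

Fix $\theta>0$, and let $\Sigma_\epsilon=\{x:\ 0<|x_\alpha|<\epsilon,\ |\arg x_\alpha|<\theta\text{ for all }\alpha\}$. We call the elements of $\mathrm U(n)\times\mathfrak u(n)\subset\cD$ \emph{unitary}.

\begin{prop}\label{corner}
For every $y_0\in\cD$ there are $\epsilon>0$, $\sigma<1$ and a holomorphic solution $y\colon\Sigma_\epsilon\to\cD$ of the system $\cK$ such that
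\[
y=y_0+O\big(\max_\alpha|x_\alpha|^{1-\sigma}\big),\qquad\partial y/\partial x_\alpha=O(|x_\alpha|^{-\sigma}).
\]
Any solution that tends to $y_0$ along one sequence $x\to0$ in $\Sigma_\epsilon$ coincides with $y$. The number $\epsilon$ is locally uniform in $y_0$, and $y(x)$ is holomorphic in $y_0$. If $y_0$ is unitary, so is $y(x)$ for positive $x$.
\end{prop}

\begin{proof}
Choose a closed ball $\mathbb B\subset\cD$ with centre $y_0$ and radius $2r$. On a slightly larger ball, and for $x\in\Sigma_{1/2}$, Lemma \ref{key} and \eqref{narrow} give $c=O(|m|^{-\sigma})$. Since $|m|\le|x_\alpha|$ whenever $x_\alpha\mid m$, the coefficient of $dx_\alpha$ in $\cK$ is $O(|x_\alpha|^{-\sigma})$. By Cauchy's estimates, its Hamiltonian vector field and the $y$-derivative of that field are bounded on $\mathbb B$ by $\kappa|x_\alpha|^{-\sigma}$, for some constant $\kappa$.

In the coordinates $\log x_\alpha$ the domain $\Sigma_\epsilon$ is convex. Along any segment in it, each $|x_\alpha|$ and each $\arg x_\alpha$ is monotone, so
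\[
\int\kappa\sum_\alpha|x_\alpha|^{-\sigma}|dx_\alpha|\le\eta(\epsilon):=\kappa N\Big(\frac1{1-\sigma}+2\theta\Big)\epsilon^{1-\sigma}.
\]
Fix $\epsilon<1/2$ with $\eta(\epsilon)<r$. A solution which is within $r$ of $y_0$ at one point of $\Sigma_\epsilon$ then continues along segments to all of $\Sigma_\epsilon$ and stays in $\mathbb B$. Its oscillation on $\Sigma_{\epsilon'}$ is at most $\eta(\epsilon')$ for every $\epsilon'\le\epsilon$. By Gronwall's inequality, any two such solutions satisfy
\begin{equation}\label{gron}
\sup_{\Sigma_\epsilon}|y-y^*|\le e^r\inf_{\Sigma_\epsilon}|y-y^*| .
\end{equation}

Take positive points $x^l\to0$, $l\ge1$. By complete integrability there is a solution $y_l$ with $y_l(x^l)=y_0$. The oscillation bound and \eqref{gron} show that $(y_l)$ is uniformly Cauchy. Its limit $y$ is a solution with the stated estimates, and \eqref{gron} gives the uniqueness. The convergence is locally uniform in $y_0$, so $y$ is holomorphic in $y_0$. Finally, for positive values of the variables, both \eqref{iso} and $\phi$ preserve $\mathrm U(n)\times\mathfrak u(n)$. Thus the last assertion holds for each $y_l$, and hence for $y$.
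\end{proof}

\subsection{The iterated limits}\label{sec:iter}

Let $\cK_\alpha$ be the sum of those terms of $\cK$ whose monomial contains none of $x_1,\ldots,x_\alpha$. For any solution $y$ of the system $\cK$, put $y^{(0)}=y$ and
\[
y^{(\alpha)}(x')=\lim_{x_\alpha\to0}y^{(\alpha-1)}(x_\alpha,x'),\qquad x'=(x_{\alpha+1},\ldots,x_N).
\]
We say that $y^{(\alpha)}$ is \emph{defined} at $x'$ if this limit exists in $T^*\GL_n$ and $D_\alpha$ of the limit is narrow. The limits may be taken either on the positive axis or in a fixed sector; the proofs are the same.

\begin{lemma}\label{face}
Suppose that $y^{(\alpha)}$ is defined at one point, and consider the solution of the system $\cK_\alpha$ with the same value there. Along every path on which that solution continues, $y^{(\alpha)}$ is defined and equal to it.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being trivial. By Lemma \ref{key} and \eqref{narrow}, the coefficients of $dx_\beta$, $\beta>\alpha$, in $\cK_{\alpha-1}-\cK_\alpha$ tend to zero with $x_\alpha$. The convergence is locally uniform in $x'$ and in the open set of $y$ with $D_\alpha(y)$ narrow.

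The system $\cK_\alpha$ preserves this open set. Indeed, if $D_\alpha=a^{[k]}$ with $k\le n$, the formulas in the proof of Lemma \ref{key} show that each term of $\cK_\alpha$ depends on $y$ only through $a^{[k]}$ or only through $\ta$. If $D_\alpha=\ta^{[k]}$, each term depends on $y$ only through $\ta^{[k]}$. In both cases $D_\alpha$ moves by conjugation. The lemma now follows from the continuous dependence of solutions of an ordinary differential equation on the equation and the initial value.
\end{proof}

The exponents in $\phi$ vary with the solution, whereas those in \eqref{limt}--\eqref{limG} are frozen at their limits. The next lemma compares the two.

\begin{lemma}\label{freeze}
Let $D(s)$ tend to a narrow matrix $D_*$ as $s\to0$ with bounded argument, and let $D'=[R,W]$ with $R(s)$ bounded. Suppose that $s^{-\ad M}W(s)$ is bounded, either for $M=D(s)$ or for $M=D_*$. Then $s^{-D_*}s^{D(s)}\to\Id$.
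\end{lemma}

\begin{proof}
Let $\rho$ lie on the segment $(0,s]$, let $0\le\tau\le1$, and take $M=D(\rho)$ or $M=D_*$ according to the hypothesis. By \eqref{narrow},
\[
s^{-\tau\ad M}D'(\rho)=\Big[s^{-\tau\ad M}R,\ (\rho s^{-\tau})^{\ad M}\big(\rho^{-\ad M}W\big)\Big]=O\big(|s|^{-\tau\sigma}|\rho s^{-\tau}|^{-\sigma}\big)=O(|\rho|^{-\sigma}).
\]
In the two cases we use, respectively, the paths
\begin{align*}
f(\rho)&=s^{-D_*}s^{D(\rho)},&f^{-1}\partial_\rho f&=\log s\int_0^1s^{-\tau\ad D(\rho)}D'(\rho)\,d\tau,\\
f(\tau)&=s^{-\tau D_*}s^{\tau D(s)},&(\partial_\tau f)f^{-1}&=\log s\int_0^ss^{-\tau\ad D_*}D'(\rho)\,d\rho .
\end{align*}
Each joins $\Id$ to $s^{-D_*}s^{D(s)}$, and the norm of its logarithmic derivative has integral $O(|s|^{1-\sigma}|\log s|)$. This tends to zero.
\end{proof}

Next we split \eqref{limG} into single steps.

\begin{lemma}\label{split}
Assume the properties in Theorem \ref{main}$(1)$ other than \eqref{limG}. Put $\hG_{n-1}=\hG$ and $\tG_{n-1}=\hG_1$. Then \eqref{limG} is equivalent to the existence of the limits
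\begin{equation}\label{steps}
\hG_{k-1}=\lim_{z_k\to\infty}z_k^{\delta_k\hA_{k-1}}\hG_k,\qquad\tG_{k-1}=\lim_{w_k\to\infty}\tG_k\,w_k^{-\delta_k\tA_{k-1}}\qquad(2\le k\le n-1),
\end{equation}
together with $\tG_1=z_1^{-\delta\hA_0}G_0$. Moreover, $\hA_1\tG_k=-\tG_k\tA_k$.
\end{lemma}

\begin{proof}
At each step, let $p$ be the product of the other variables that remain. When $z_k$ is about to tend to infinity, the factors of \eqref{limG} that depend on it are
\[
z_k^{\delta_k\hA_{k-1}}z_k^{-\hA_k}(pz_k)^{\hA_k}\hG_k=p^{B}\,z_k^{\delta_k\hA_{k-1}}\hG_k,\qquad B=z_k^{\ad\delta_k\hA_{k-1}}\hA_k\to\hA_{k-1}.
\]
So their limit exists if and only if $\hG_{k-1}$ does, and it equals $p^{\hA_{k-1}}\hG_{k-1}$. The relation $\hA_{n-1}\hG=-\hG\tA_{n-1}$ passes to the successive limits and gives $\hA_1\tG_k=-\tG_k\tA_k$. Therefore the factors that depend on $w_k$ at its step are
\[
(pw_k)^{\hA_1}\tG_k\,w_k^{\tA_k}w_k^{-\delta_k\tA_{k-1}}=p^{\hA_1}\tG_k\,w_k^{-\delta_k\tA_{k-1}} .
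\]
After the last step, $z_1^{\delta\hA_0}\tG_1$ remains.
\end{proof}

Thus Theorem \ref{main}(1) describes a chain of pairs $Y^{(0)},Y^{(1)},\ldots,Y^{(N)}$, namely
\begin{equation}\label{chain}
(Gw_1^{-\delta\tA},A),\quad(\hG_{n-1},\hA_{n-1}),\ \ldots,\ (\hG_1,\hA_1),\quad(\tG_{n-2},\hA_1),\ \ldots,\ (\tG_1,\hA_1).
\end{equation}
By \emph{step $\alpha$} we mean the limit relations in $x_\alpha$ among \eqref{limt}--\eqref{limw} and \eqref{steps}. They lead from $Y^{(\alpha-1)}$ to $Y^{(\alpha)}$. Let $\phi_\alpha$ be the map $\phi$ with $w_1,x_1,\ldots,x_\alpha$ set equal to $1$. Then $Y^{(0)}=\phi_0(y)$, and the conditions at the end of the chain say that $Y^{(N)}=\phi_N(G_0,\hA_0)$.

\begin{lemma}\label{step}
Fix $x'$. Suppose that $y^{(\alpha-1)}$ is defined for small $x_\alpha$, and that $Y^{(\alpha-1)}=\phi_{\alpha-1}(y^{(\alpha-1)})$. Let $Y^{(\alpha)}\in T^*\GL_n$ have $D_\alpha(Y^{(\alpha)})$ narrow. Then step $\alpha$ holds if and only if $y^{(\alpha)}$ is defined at $x'$ and $Y^{(\alpha)}=\phi_\alpha(y^{(\alpha)})$.
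\end{lemma}

\begin{proof}
The second condition means that $\phi_\alpha(y^{(\alpha-1)})\to Y^{(\alpha)}$.

Let $x_\alpha=t$. Then $\phi_1(y)=(t^{-A}Gw_1^{-\delta\tA},A)$. So each of the two conditions says that
\[
A\to\hA_{n-1},\qquad G_M:=t^{-M}Gw_1^{-\delta\tA}\to\hG,
\]
the first with $M=\hA_{n-1}$ and the second with $M=A$. By \eqref{iso}, $\partial_tA=[U,W]$ with $W=G(V/t)G^{-1}$, where $U$ and $V/t$ do not depend on $t$. Under either condition, $t^{-\ad M}W=G_M(V/t)G_M^{-1}$ is bounded. Lemma \ref{freeze} gives $t^{-\hA_{n-1}}t^A\to\Id$, so the other condition holds too.

Let $x_\alpha=s=z_k^{-1}$. Each of the two conditions says that
\[
\delta_k\hA_k\to\delta_k\hA_{k-1},\qquad B:=s^{-\ad M}\hA_k\to\hA_{k-1},\qquad s^{-M}\hG_k\to\hG_{k-1},
\]
the first with $M=\delta_k\hA_{k-1}$ and the second with $M=\delta_k\hA_k$. The terms of $\cK_{\alpha-1}$ that contain $ds$ have the monomials $u_i/u_{k+1}=su_i/u_k$. By Lemmas \ref{flow}, \ref{key} and \ref{face}, $Y^{(\alpha-1)}$ evolves in $s$ with the Hamiltonian
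\[
\frac1{2s}\tr(\delta_k\hA_k)^2+\tr\big(R\hA_kE_{k+1}\hA_k\big),\qquad R=\sum_{i\le k}\partial_s\log(1-su_i/u_k)\,E_i .
\]
That is,
\[
\partial_s\hA_k=\big[s^{-1}\delta_k\hA_k+R\hA_kE_{k+1}+E_{k+1}\hA_kR,\ \hA_k\big].
\]
It follows that the last $n-k$ diagonal entries of $\hA_k$ are constant, and that
\[
\partial_s\hA_k^{[k]}=[R,W],\qquad W=\big(\hA_kE_{k+1}\hA_k\big)^{[k]} .
\]
Here $R$ is bounded. Under either condition, $s^{-\ad M^{[k]}}W=(BE_{k+1}B)^{[k]}$ is bounded. Lemma \ref{freeze} gives $s^{-\delta_k\hA_{k-1}}s^{\delta_k\hA_k}\to\Id$, so the other condition holds too.

The case $x_\alpha=w_k^{-1}$ is the same after the involution \eqref{inv}, which sends $(\tG_k,\hA_1)$ to $(\tG_k^{-1},\tA_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(1)$]
\emph{Existence.} Let $y$ be the solution of Proposition \ref{corner} with $y_0=(G_0,\hA_0)$. By uniqueness it does not depend on $\theta$. By \cite{Miwa}, $(G,A)=\phi(y)$ extends meromorphically to $\mathcal T$. The bounds on $\partial y/\partial x_\alpha$ are integrable, so all the $y^{(\alpha)}=(g^{(\alpha)},a^{(\alpha)})$ are defined for small $x'$, and $y^{(N)}=y_0$. Set $Y^{(\alpha)}=\phi_\alpha(y^{(\alpha)})$.

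In $\cK_1$ the coefficients of $dz_k$ depend on $y$ only through $a$, and those of $dw_k$ only through $\ta$. Hence $a^{(1)}$ depends only on $\mathbf z$, and $\ta^{(1)}$ only on $\mathbf w$. By \eqref{phi}, the pairs $Y^{(\alpha)}$ therefore have the form \eqref{chain}. The functions $\hA_k$ and $\tA_k:=-\tG_k^{-1}\hA_1\tG_k$ depend only on the stated variables, $\hA_1$ and $\tA_1$ have the stated values, and $\tA_{n-1}=-\hG^{-1}\hA_{n-1}\hG$. Lemmas \ref{step} and \ref{split} give \eqref{limt}--\eqref{limG}. By Lemma \ref{face}, each step persists under analytic continuation in the remaining variables.

\emph{Uniqueness.} Let $(G,A)$ be any solution with the stated properties, and put $y=\phi^{-1}(G,A)$. Form the chain \eqref{chain} by Lemma \ref{split}. Since $\tG_1$ is invertible, all $\tG_k$ and $\hG_k$ are eventually invertible. The conjugations in \eqref{limz} with index less than $k$ preserve the spectrum of the upper left $k\times k$ block. So the spectrum of $\hA_{k-1}^{[k]}$ has that of $\hA_0^{[k]}$ as its iterated limit, and likewise for $\tA_{k-1}^{[k]}$. Thus every $D_\alpha(Y^{(\alpha)})$ is eventually narrow.

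By Lemma \ref{step} and induction on $\alpha$, eventually $y^{(\alpha)}$ is defined and $Y^{(\alpha)}=\phi_\alpha(y^{(\alpha)})$. For $\alpha=N$, this says that the iterated limit of $y$ is $y_0$. In particular, $y\to y_0$ along some sequence of positive points $x\to0$, so $y$ is the solution of Proposition \ref{corner}.
\end{proof}

\section{Monodromy of the shrinking solutions and the Riemann--Hilbert correspondence}\label{sec:RH}

In this section, we prove Theorem \ref{mono} and then deduce Theorem \ref{main}(2).

\subsection{Factorization of the monodromy data}

\begin{proof}[Proof of Theorem \ref{mono}]
By \eqref{dk}, $\delta A=\delta a$, and likewise $\delta\tA=\delta\ta$. These matrices are constant, so they equal their limits $\delta\hA_0$ and $\delta\tA_0$.

\emph{Step 1: reduction to the unitary case.} Evaluate $\nu$ and $C$ at a fixed small positive $x$. By Propositions \ref{can}, \ref{RH} and \ref{corner}, they are holomorphic functions of $y_0=(G_0,\hA_0)\in\cD$. So are the right sides of the two formulas. The domain $\cD$ is connected, because scaling $\hA_0$ to zero retracts it onto $\GL_n$. It contains the real form $\mathrm U(n)\times\mathfrak u(n)$ of $T^*\GL_n$. By the identity theorem, we may assume that $y_0$ is unitary.

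Fix $z_1>0$, and let $x\to0$ through positive values. Then $y=(g,a)$ and $(G,A)=\phi(y)$ are unitary and bounded. On $\xi>0$ the coefficient of \eqref{lin2} is skew-Hermitian, so $F_0$ is unitary. By Duhamel's formula, an error in the equation then changes a solution by at most the integral of the norm of the error.

\emph{Step 2: separation of the scales.} Put $\xi_n=\sqrt t/u_n$, and $\xi_k=(u_ku_{k+1})^{-1/2}$ for $2\le k\le n-1$. Let $\xi_1\to\infty$ so fast that $F_0(\xi_1)=\xi_1^{\delta A}e^{-\I U\xi_1}+o(1)$. Then $\xi_1>\cdots>\xi_n$, and
\[
u_k\xi_k\to0,\qquad u_{k+1}\xi_k\to\infty,\qquad v_n/\xi_n=\sqrt t\to0 .
\]

Fix $1\le k\le n-1$ and work on $[\xi_{k+1},\xi_k]$. Let $Z$ be the off-diagonal matrix with $\I[U,Z]=A-\delta_{k+1}A$. It is zero for $k=n-1$ and $O(1/u_{k+2})$ otherwise, so $Z/\xi_{k+1}\to0$. Let $\Psi$ be a unitary solution of
\[
\Psi'=(-\I U+\delta_{k+1}A/\xi)\Psi .
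\]
By the choice of $Z$, the function $(\Id+Z/\xi)\Psi$ solves \eqref{lin2} up to an error $O((\|Z\|+v_n)\xi^{-2})$, whose integral is $o(1)$. In the equation for $\Psi$ we may also replace $u_1,\ldots,u_k$ by zero, at a cost $O(u_k\xi_k)=o(1)$.

What is left is the direct sum of $n-k-1$ scalar equations and the system \eqref{model}, with $X=A^{[k+1]}$ and independent variable $u_{k+1}\xi$. This variable tends to $0$ at one end of the interval and to $\infty$ at the other. Since $X$ stays in a compact set of skew-Hermitian matrices, the definition of $C_k$ gives
\[
F_0(\xi_k)F_0(\xi_{k+1})^{-1}=e^{-\I U\xi_k}(u_{k+1}\xi_k)^{\delta_kA}\,C_k(A)\,(u_{k+1}\xi_{k+1})^{-\delta_{k+1}A}e^{\I U\xi_{k+1}}+o(1).
\]

\emph{Step 3: the product.} All these factors are bounded. Multiplying over $k$, we obtain
\[
F_0(\xi_n)^{-1}=z_1^{\delta_1A}C_1(A)\,z_2^{\delta_2A}C_2(A)\cdots z_{n-1}^{\delta_{n-1}A}C_{n-1}(A)\,t^{-A/2}+o(1).
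\]
By \eqref{dk} and \eqref{equi}, $z_k^{\delta_kA}=P_{k-1}P_k^{-1}$ and $C_k(A)=P_kC_k(a)P_k^{-1}$. The product telescopes. Applying the same argument after the involution \eqref{inv}, which replaces $\xi_n$ by $1/\xi_n$, we get
\[
F_0(\xi_n)^{-1}=\fC(a)\,t^{-a/2}P^{-1}+o(1),\qquad\widetilde F_0(1/\xi_n)^{-1}=\fC(\ta)\,t^{-\ta/2}Q^{-1}+o(1).
\]
Since $G=Pt^agQ^{-1}$ and $t^{a/2}g\,t^{\ta/2}=g$, it follows that $C=\fC(a)\,g\,\fC(\ta)^{-1}+o(1)$.

On the circle $|\xi|=\xi_n$, equation \eqref{lin2} reads $\xi F'=(A+O(\sqrt t))F$. Hence
\[
\nu=F_0(\xi_n)^{-1}e^{2\pi\I A}F_0(\xi_n)+o(1)=\fC(a)\,e^{2\pi\I a}\,\fC(a)^{-1}+o(1).
\]
As $\nu$ and $C$ are constant and $(g,a)\to(G_0,\hA_0)$, the theorem follows.
\end{proof}

\subsection{Genericity of the shrinking solutions}

\begin{definition}
A matrix $\nu\in\GL_n$ is \textbf{generic} if the eigenvalues of each $\nu^{[k]}$ are simple and nonzero and have distinct arguments modulo $2\pi$, and if $\nu^{[k]}$ and $\nu^{[k+1]}$ have no common eigenvalue for $k<n$. A point of $\mathcal M$ is \textbf{generic} if $\nu$ and $\widetilde\nu$ are.
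\end{definition}

We use an elementary fact on bordered matrices. If $b=\diag(\beta_1,\ldots,\beta_k)$ has distinct entries, then
\begin{equation}\label{border}
X=\begin{pmatrix}b&p\\q&d\end{pmatrix}\in\gl_{k+1}\qquad\text{satisfies}\qquad\frac{\det(\lambda-X)}{\det(\lambda-b)}=\lambda-d-\sum_{i=1}^k\frac{p_iq_i}{\lambda-\beta_i}.
\end{equation}
So any $b$ with simple spectrum can be bordered to a matrix $X$ with any prescribed spectrum. If that spectrum is disjoint from the spectrum of $b$, then all $p_iq_i$ are nonzero. In this case $X$ is unique up to conjugation by the centralizer of $b$ in $\GL_k$.

\begin{lemma}\label{onto}
Let $\nu$ be generic, and let $\Lambda$ be diagonal with $\det\nu^{[k]}=e^{2\pi\I\tr\Lambda^{[k]}}$ for all $k$. Then there is $a\in\gl_n$, with all $a^{[k]}$ narrow, such that $\delta a=\Lambda$ and $\fC(a)e^{2\pi\I a}\fC(a)^{-1}=\nu$.
\end{lemma}

\begin{proof}
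Write the eigenvalues of $\nu$ as $e^{2\pi\I\lambda_j}$ with $0\le\mathrm{Re}\,\lambda_j<1$. The real parts are distinct and differ by less than $1$. Both properties survive if we add $1$ to the $\lambda_j$ of least real part, or subtract $1$ from the one of greatest real part. Since $\tr\Lambda-\sum\lambda_j$ is an integer, we can thus arrange that $\sum\lambda_j=\tr\Lambda$.

We now use induction on $n$, taking $a=\Lambda$ for $n=1$. Let $b\in\gl_{n-1}$ solve the problem for $\nu^{[n-1]}$ and $\Lambda^{[n-1]}$, and put $\gamma=\fC(b)\oplus1$. Then $\gamma^{-1}\nu\gamma$ has upper left block $e^{2\pi\I b}$, whose spectrum is simple.

By \eqref{border}, there is $X$ with $X^{[n-1]}=b$ and eigenvalues $\lambda_1,\ldots,\lambda_n$. By \eqref{block}, the matrix $C_{n-1}(X)e^{2\pi\I X}C_{n-1}(X)^{-1}$ has the same upper left block and the same spectrum as $\gamma^{-1}\nu\gamma$. By \eqref{border} again, some $h\in\GL_{n-1}$ conjugates it to $\gamma^{-1}\nu\gamma$. This $h$ commutes with $e^{2\pi\I b}$, and therefore with $b$.

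Put $a=hXh^{-1}$. Then $a^{[n-1]}=b$ and $\tr a=\tr\Lambda$, so $\delta a=\Lambda$ and $\fC(a)=\gamma\,C_{n-1}(a)$. The required identity follows from \eqref{equi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(2)$]
Let $(\Lambda,\widetilde\Lambda,\nu,C)\in\mathcal M$ be generic. Apply Lemma \ref{onto} to $(\nu,\Lambda)$ and to $(\widetilde\nu,\widetilde\Lambda)$, obtaining $a$ and $a'$. Put $g=\fC(a)^{-1}C\,\fC(a')$ and $\ta=-g^{-1}ag$. The relation $\widetilde\nu=C^{-1}\nu^{-1}C$ becomes $e^{2\pi\I a'}=e^{2\pi\I\ta}$.

This matrix has simple spectrum. So $a'$ and $\ta$ are diagonal in a common basis, and their eigenvalues differ by integers $m_j$. By \eqref{rel}, $\sum m_j=0$. Since both matrices are narrow, $|m_i-m_j|<2$ for all $i,j$. These two conditions force all $m_j$ to vanish. Thus $a'=\ta$ and $(g,a)\in\cD$.

By Theorem \ref{mono}, the shrinking solution with boundary value $(g,a)$ has the given monodromy data. By Proposition \ref{RH}, it is the only solution with these data. Hence every solution with generic monodromy data is shrinking.

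The generic matrices form an open subset of full measure in $\GL_n$. Indeed, the determinants and discriminants of the blocks $\nu^{[k]}$ are nonzero polynomials. By \eqref{border}, so are the resultants of the characteristic polynomials of consecutive blocks. Away from their zeros, the eigenvalues of each $\nu^{[k]}$ form part of a local holomorphic coordinate system, so two of them have the same argument only on a null set. Since $(\nu,C)\mapsto(\widetilde\nu,C)$ is a diffeomorphism, the generic points of $\mathcal M$ also form an open set of full measure. In particular, this set is dense.

At a point of $\mathcal R$, the monodromy map $T^*\GL_n\to\mathcal M$ is an injective holomorphic map between manifolds of the same dimension. It is therefore biholomorphic onto an open set. So the initial values with generic data form an open set of full measure.

Finally, take an initial value at any point of $\mathcal T$. Its solution is meromorphic, hence holomorphic along some path from that point to $\mathcal R$. Continuation along this path is a biholomorphism on a neighbourhood of the initial value. Openness and full measure are local properties, so the same conclusion holds at that point.
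\end{proof}

\end{document}
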